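# Principal Lyapunov Exponents and Principal Floquet Spaces of Random Parabolic Equations: The Optimal Rate of Exponential Separation

Claude

*Autonomous unpublished manuscript*

**Abstract** We study linear random parabolic equations with measurable coefficients on a bounded Lipschitz domain, under Dirichlet or Robin boundary conditions. A principal Floquet subspace exists and dominates an invariant complement exponentially, with no focusing or moment assumption. If the spatial oscillation of the zero order coefficient has mean at most $m$, the separation exponent is at least $\exp(-(d_*+o(1))\sqrt m)$, where $d_*^{-2}$ is the mean inverse square of the intrinsic diameter of the domain. The constant $d_*$ is optimal over every driving flow when the diffusion matrix is continuous in space or deterministic. We also find the sharp moment condition for temperedness of the projections, and characterize the irregular domains on which moment assumptions can be omitted for the Dirichlet Laplacian.

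## 1 Introduction

The long-time behavior of a linear random system is described by its Lyapunov exponents and the associated invariant subspaces. For an order preserving system one expects the top exponent to be carried by one positive direction, the *principal Floquet subspace*, which dominates an invariant hyperplane at an exponential rate $\tilde\sigma$. This rate measures how quickly positive solutions forget their initial profiles.

Mierczyński and Shen developed a general theory of such subspaces in [20]. In [21] they applied it to

$$u_t=\operatorname{div}\big(a(\theta_t\omega,x)\nabla u+\mathbf a(\theta_t\omega,x)u\big)+\mathbf b(\theta_t\omega,x)\cdot\nabla u+c_0(\theta_t\omega,x)u,\qquad x\in D, \tag{1.1}$$

$$u=0\quad\text{or}\quad (a\nabla u+\mathbf au)\cdot\nu+b_0(\theta_t\omega,x)u=0,\qquad x\in\partial D. \tag{1.2}$$

Here $((\Omega,\mathfrak F,\mathbb P),(\theta_t))$ is an ergodic metric dynamical system and $D\subset\mathbb R^N$ is a bounded domain with outer normal $\nu$.

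Theorems 3.2 and 3.3 of [21] require uniform bounds on all coefficients but $c_0$, a compactness condition (PA4), a focusing condition (PA5), and moment conditions (PA6). The latter include a logarithmic moment of $c_0$ for the Floquet subspaces and a first moment for the separation. Conditions (PA4) and (PA5) are verified there for certain deterministic or smooth higher order coefficients. The conclusion on the rate is that $\tilde\sigma>0$.

Put
$$M(\omega):=\operatorname*{ess\,sup}_Dc_0(\omega,\cdot)-\operatorname*{ess\,inf}_Dc_0(\omega,\cdot),$$
and let $d(\omega)$ be the diameter of $D$ in the intrinsic metric of $a(\omega,\cdot)$, see (3.8). We prove the following. In (1)–(3) the domain is Lipschitz, and in (2)–(3) all coefficients but $c_0$ obey uniform bounds.

(1) Principal Floquet subspaces exist, entire positive solutions are unique up to a factor, and $\tilde\sigma>0$, for all measurable coefficients that are bounded and elliptic locally in time (Theorem 3.1).

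(2) Fix the flow and all coefficients but $c_0$. For $1\le p<\infty$ let $\sigma_p(m)$ be the infimum of $\tilde\sigma$ over all $c_0$ with $\|M\|_{L_p(\Omega)}\le m$. If $a$ is continuous in $x\in\bar D$, or independent of $\omega$, then
$$\lim_{m\to\infty}\frac{\ln\sigma_p(m)}{\sqrt m}=-\Big(\int_\Omega d(\omega)^{-2p}\,d\mathbb P\Big)^{-1/(2p)}. \tag{1.3}$$
For arbitrary measurable $a$ the lower bound in (1.3) and the order $\sqrt m$ remain valid, but equality can fail (Theorems 3.3 and 4.1, Example 4.1).

(3) The projections are tempered if $M$ is integrable, and also if $\sup_{0\le t\le1}\sqrt{M(\theta_t\omega)}$ is integrable. No weaker condition on the tail of this supremum suffices (Theorems 3.2 and 4.2).

(4) For the Dirichlet Laplacian on an arbitrary bounded domain, (1) holds for all flows and all $c_0$ if and only if the heat semigroup is eventually focusing (Theorem 4.3).

For bounded coefficients, exponential separation on Lipschitz domains is due to Húska, Poláčik and Safonov [14] and Húska [12]. Húska [13] treats nondivergence equations on general domains. Recent work on the principal exponent itself includes [4, 17], and the abstract theory of [20] was extended in [16, 19]. That projective contraction needs no moment condition is known from Hennion [10] and Ligonnière [18]. In particular, the Dirichlet case of (1) can also be obtained by combining that idea with [14]. The main contribution here is (2)–(4).

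The closest predecessors of (2) concern autonomous self-adjoint operators. Kirsch and Simon [15] proved a one-dimensional gap bound with the sharp tunneling exponent. Ashbaugh, Harrell and Svirsky [3] showed that minimal gaps are caused by tunneling. In the random problem the wells must move with the geometry, and their growth must be balanced along every orbit.

Several of our tools are borrowed. Proposition 3.1 is a nonautonomous form of the intrinsic ultracontractivity of Davies and Simon [8]. Proposition 3.2 is related to the small-time asymptotics of Norris [22] and of Hino and Ramírez [11], and uses weak limits of $t\ln u$ as in [11]. Section 4 uses Agmon's weights [1] and an argument of Doeblin–Fortet type. The delay systems of [21] are not considered.

Section 2 contains the abstract argument. Section 3 gives the positive results for (1.1)+(1.2), and Section 4 shows that they are optimal.

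## 2 General Theory

In this section we derive exponential separation, with a bound on its rate, from finiteness of a projective diameter.

### 2.1 Notions, Assumptions, and Definitions

Let $X=L_2(D)$, with norm $\|\cdot\|$ and cone $X^+$. Nonzero elements of $X^+$ are called *positive*. We write $e\otimes e^*$ for the operator $f\mapsto\langle f,e^*\rangle e$, and $\mathbb E$ for integration over $\Omega$. Invariant null sets are discarded without comment.

The Hilbert distance of positive $u,v$ is
$$d_H(u,v)=\inf\{\ln(\beta/\alpha):\alpha,\beta>0,\ \alpha v\le u\le\beta v\}.$$
For unit vectors $\alpha\le1\le\beta$, so $\|u-v\|\le e^{d_H(u,v)}-1$.

A bounded operator $T$ is *strictly positive* if $\langle Tf,g\rangle>0$ for all positive $f,g$. Its *projective diameter* is
$$\operatorname{diam}T=\sup_{f,f'}d_H(Tf,Tf')=\sup_{f,f',g,g'}\ln\frac{\langle Tf,g\rangle\langle Tf',g'\rangle}{\langle Tf,g'\rangle\langle Tf',g\rangle}, \tag{2.1}$$
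with suprema over positive functions. Thus $\operatorname{diam}T^*=\operatorname{diam}T$, and
$$\beta S\le T\le\beta\Gamma S\quad\Longrightarrow\quad\operatorname{diam}T\le\operatorname{diam}S+2\ln\Gamma. \tag{2.2}$$
By Birkhoff's theorem [5, 9], $\tanh(\frac14\operatorname{diam}T)$ is the least Lipschitz constant of $T$ for $d_H$. It is therefore submultiplicative.

Let $\Phi=((U_\omega(t)),(\theta_t))$ be a measurable linear skew-product semiflow on $X$, so that $U_\omega(t+s)=U_{\theta_s\omega}(t)U_\omega(s)$. Its dual consists of the operators $U_{\theta_{-t}\omega}(t)^*$. We suppose that both have continuous trajectories and that $U_\omega(t)$ is strictly positive for $t>0$. Put
$$\mathcal D_t(\omega)=\operatorname{diam}U_\omega(t),\qquad k_t(\omega)=\tanh(\mathcal D_t(\omega)/4).$$
These functions are measurable, since countably many functions suffice in (2.1).

**(C)** (Eventual focusing) *There is $t_0>0$ such that $\mathcal D_{t_0}(\omega)<\infty$ for all $\omega$.*

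An *entire positive orbit* over $\omega$ is a map $v:\mathbb R\to X^+\setminus\{0\}$ with $v(s+t)=U_{\theta_s\omega}(t)v(s)$ for $t\ge0$. Projections $P(\omega)$ are *tempered* if $\ln\|P(\theta_t\omega)\|=o(|t|)$ as $t\to\pm\infty$, almost surely.

### 2.2 A General Theorem

**Theorem 2.1** (Floquet subspaces and separation) *Assume (C). There are measurable, a.e. strictly positive unit vectors $w(\omega),w^*(\omega)$ and a constant $\tilde\sigma\in(0,\infty]$ such that the following holds on an invariant set of full measure.*

(1) *$U_\omega(t)w(\omega)=\rho_t(\omega)w(\theta_t\omega)$ with $\rho_t(\omega)>0$. For every positive $f$, the normalization of $U_{\theta_{-t}\omega}(t)f$ tends to $w(\omega)$ as $t\to\infty$. There is exactly one entire positive orbit over $\omega$, up to a factor. The same holds for $w^*$ and the dual.*

(2) *With $F(\omega)=w^*(\omega)^\perp$, the decomposition $X=\operatorname{span}\{w(\omega)\}\oplus F(\omega)$ is invariant, $F(\omega)\cap X^+=\{0\}$, and*
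$$\limsup_{t\to\infty}\frac1t\ln\frac{\|U_\omega(t)|_{F(\omega)}\|}{\rho_t(\omega)}=-\tilde\sigma.$$
*This is a limit if the associated projections $P(\omega)$ are tempered.*

(3) *$\tilde\sigma\ge\frac2\tau\,\mathbb E\,e^{-\mathcal D_\tau/2}$ for every $\tau>0$.*

(4) *Suppose that $\sup_{0\le s\le t\le1}\ln^+\|U_{\theta_s\omega}(t-s)\|$ has an integrable majorant. Put $\rho_t(\omega)=1/\rho_{-t}(\theta_t\omega)$ for $t<0$. Then*
$$\lim_{t\to\pm\infty}t^{-1}\ln\rho_t=\mathbb E\ln\rho_1=:\tilde\lambda_1\in[-\infty,\infty).$$
*This is also the growth rate of $\|U_\omega(t)\|$, of $\|U_\omega(t)u\|$ for $u\notin F(\omega)$, and of the dual.*

Under the hypothesis of (4), the spaces $\operatorname{span}\{w(\omega)\}$ are generalized principal Floquet subspaces in the sense of [21]. If the projections are also tempered, we have a generalized exponential separation in that sense.

*Proof* By Kingman's theorem and monotonicity in $t$, the limit of $-t^{-1}\ln k_t$ exists almost surely. Since $k_{t+s}(\omega)\le k_t(\theta_s\omega)$, ergodicity shows that it equals a constant $\tilde\sigma$ on an invariant set of full measure.

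Apply submultiplicativity to the intervals $[s+j\tau,s+(j+1)\tau]\subset[0,t]$ and average over $s\in[0,\tau)$. As $-\ln\tanh(x/4)\ge2e^{-x/2}$, we get
$$-\ln k_t(\omega)\ge\frac2\tau\int_0^{t-\tau}e^{-\mathcal D_\tau(\theta_s\omega)/2}\,ds.$$
The ergodic theorem gives (3), and hence $\tilde\sigma>0$. It also shows that $\mathcal D_t(\omega)$, $\mathcal D_t(\theta_{-t}\omega)$ and $\mathcal D_{\epsilon t}(\theta_t\omega)$ tend to zero as $t\to\infty$, for every $\epsilon>0$.

(1) The normalized images of the positive functions under $U_{\theta_{-t}\omega}(t)$ form nested sets whose diameters tend to zero. Their closures meet in one point $w(\omega)$, which is measurable as a pointwise limit. Continuity of the operators gives invariance, and invariance gives strict positivity. For an entire positive orbit $v$, the vector $v(s)/\|v(s)\|$ lies in all the sets over $\theta_s\omega$, so it equals $w(\theta_s\omega)$. The dual is treated in the same way.

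(2) The assertions on the decomposition follow from (1). Put
$$\hat U_\omega(t)=U_\omega(t)/\rho_t(\omega),\qquad n_t=\|\hat U_\omega(t)|_{F(\omega)}\|,\qquad \ell_\omega(f)=\frac{\langle f,w^*(\omega)\rangle}{\langle w(\omega),w^*(\omega)\rangle}.$$
Then $\|P(\omega)\|=\|\ell_\omega\|=1/\langle w,w^*\rangle$ and $\ell_{\theta_t\omega}\circ\hat U_\omega(t)=\ell_\omega$. Hence, for $f\ge0$,
$$e^{-\mathcal D_t(\omega)}\ell_\omega(f)\,w(\theta_t\omega)\le\hat U_\omega(t)f\le e^{\mathcal D_t(\omega)}\ell_\omega(f)\,w(\theta_t\omega). \tag{2.3}$$
Applying this to $u^\pm$ for $u\in F(\omega)$ gives $n_t\le2\|\ell_\omega\|\sinh\mathcal D_t(\omega)$. So $\limsup t^{-1}\ln n_t\le-\tilde\sigma$.

Conversely, let $f$ be the image of a positive function under $U_{\theta_{-t_0}\omega}(t_0)$, scaled so that $\ell_\omega(f)=1$. Then $u=f-w(\omega)$ lies in $F(\omega)$, and $\|u\|\le C(\omega):=\exp\mathcal D_{t_0}(\theta_{-t_0}\omega)$. Applying (2.3) over $\theta_t\omega$ to $|\hat U_\omega(t)u|$, we find
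$$|\hat U_\omega(t+s)u|\le\eta\,w(\theta_{t+s}\omega),\qquad\eta:=C(\omega)\,e^{\mathcal D_s(\theta_t\omega)}\|P(\theta_t\omega)\|\,n_t.$$
If $\eta<1$, it follows that $\mathcal D_{t_0+t+s}(\theta_{-t_0}\omega)\le2\ln\frac{1+\eta}{1-\eta}$. So in all cases $k_{t_0+t+s}(\theta_{-t_0}\omega)\le\eta$. Taking $s=\epsilon t$ and then $\epsilon\to0$ yields
$$\liminf_{t\to\infty}t^{-1}\ln\big(\|P(\theta_t\omega)\|\,n_t\big)\ge-\tilde\sigma.$$
By recurrence, $\|P(\theta_t\omega)\|$ is bounded along some sequence $t\to\infty$. Both claims on $n_t$ follow.

(4) The cocycle identity gives
$$\int_t^{t+1}\ln\rho_s(\omega)\,ds=\int_0^1\ln\rho_s(\omega)\,ds+\int_0^t\ln\rho_1(\theta_s\omega)\,ds.$$
By the integrability hypothesis,
$$\int_t^{t+1}\ln\rho_s\,ds-o(|t|)\le\ln\rho_t\le\int_{t-1}^t\ln\rho_s\,ds+o(|t|).$$
The ergodic theorem now gives the limit. By (2), $\|\hat U_\omega(t)u\|\to|\ell_\omega(u)|$ uniformly for $\|u\|\le1$, which gives the growth rates. The dual has the same exponent because $\|U_{\theta_{-t}\omega}(t)^*\|$ and $\|U_\omega(t)\|$ have the same distribution. $\square$

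## 3 Linear Random Parabolic Equations

In this section we estimate the projective diameter for (1.1)+(1.2) and apply Theorem 2.1.

### 3.1 Measurable Linear Skew-Product Semiflows

**(P0)** (Boundary regularity) *$D$ is a bounded Lipschitz domain.*

**(P1)** (Measurability and local bounds) *The coefficients are jointly measurable and $a$ is symmetric. For each $\omega$ and each bounded time interval, $c_0(\theta_t\omega,x)$ is essentially bounded, and for some $\Lambda\ge1$ and a.e. $(t,x)$,*
$$\Lambda^{-1}I\le a\le\Lambda I,\qquad|\mathbf a|,\ |\mathbf b|,\ |b_0|\le\Lambda. \tag{3.1}$$

**(P2)** (Uniform bounds) *The constant in (3.1) is independent of $\omega$ and of the interval.*

These follow from the standing assumptions (PA0)–(PA3) of [21]. Under (P2) we redefine the coefficients where (3.1) fails, which changes no solution.

Let $V=H_0^1(D)$ in the Dirichlet case and $V=H^1(D)$ otherwise. The form without its zero order term is
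$$B(t;u,v)=\int_D\big((a\nabla u+\mathbf au)\cdot\nabla v-(\mathbf b\cdot\nabla u)v\big)+\int_{\partial D}b_0uv.$$
With $c,\gamma>0$ depending only on $D$ and $\Lambda$,
$$B(t;u,u)\ge c\|u\|_{H^1}^2-\gamma\|u\|^2. \tag{3.2}$$
By Lions' theorem [7, Ch. XVIII], each initial value in $X$ gives a unique weak solution, locally of class $L_2(V)\cap H^1(V^*)\subset C(X)$.

For fixed $\omega$ we denote the evolution operators by $U(t,s)$, and by $U^0(t,s)$ when $c_0$ is replaced by zero. Thus $\|U^0(t,s)\|\le e^{\gamma(t-s)}$. The adjoint operators solve a backward problem with the same bounds.

Put $U_\omega(t)=U(t,0)$. The Galerkin approximations are measurable in $\omega$ and converge weakly. Pettis' theorem and continuity in time therefore show that this semiflow is measurable.

Testing with negative parts gives positivity and comparison (see also [6]). Consequently,
$$e^{\int_s^t\operatorname{ess\,inf}_Dc_0}\,U^0(t,s)\le U(t,s)\le e^{\int_s^t\operatorname{ess\,sup}_Dc_0}\,U^0(t,s). \tag{3.3}$$

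We use the interior Harnack inequality [2] in the following form. Local weak solutions with $c_0=0$ are continuous. There is $C_H=C_H(N,\Lambda)$ such that a nonnegative solution in $(t-2r^2,t]\times B(x,2r)$, $r\le1$, satisfies
$$u(t-r^2,y)\le C_H\,u(t,x)\qquad(|y-x|\le r). \tag{3.4}$$

Let $\delta(x)=\operatorname{dist}(x,\partial D)$ and $K_r=\{x\in D:\delta(x)\ge r\}$. Suppose that $x,y$ are joined by a curve of length $l$ in $K_r$, $r\le1$. Iterate (3.4) along the curve in $\lceil t/s+4t/r^2+l^2/(t-s)\rceil$ equal steps. For a nonnegative solution on $(0,t]\times D$ with $c_0=0$, this gives
$$u(s,y)\le u(t,x)\exp\Big[C\Big(\frac ts+\frac t{r^2}+\frac{l^2}{t-s}\Big)\Big],\qquad0<s<t. \tag{3.5}$$
Moreover,
$$u(0,\cdot)=1\text{ on }B(x,3\sqrt t),\quad t\le\tfrac12\quad\Longrightarrow\quad u(t,x)\ge1/C_H. \tag{3.6}$$
To see this, extend $u$ by $1$ on that ball to negative times, using the heat equation there, and apply (3.4) with $r^2=2t$.

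By (3.3) and (3.5), $U(t,s)$ is strictly positive for $t>s$. Writing $\mathcal D^0_\tau=\operatorname{diam}U^0(\tau,0)$, we have by (2.2)
$$\mathcal D_\tau(\omega)\le\mathcal D_\tau^0(\omega)+2\int_0^\tau M(\theta_t\omega)\,dt. \tag{3.7}$$
In the Dirichlet case none of the above uses (P0).

Finally, for a measurable symmetric matrix field $g$ with $\Lambda^{-1}I\le g\le\Lambda I$, put $|\xi|_g^2=g\xi\cdot\xi$. Its *intrinsic diameter* is
$$d(g)=\sup\{\psi(y)-\psi(x):\ x,y\in D,\ \psi\text{ locally Lipschitz},\ |\nabla\psi|_g\le1\text{ a.e.}\}. \tag{3.8}$$
Thus $d(I)$ is the inner Euclidean diameter of $D$.

Under (P0), $d(g)$ lies between two positive constants and is continuous in $g\in L_\infty$. It is upper semicontinuous in $g\in L_1$, by the Arzelà–Ascoli theorem and weak lower semicontinuity of the constraint. So under (P2) the function $d(\omega):=d(a(\omega,\cdot))$ is measurable.

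### 3.2 Generalized Floquet Subspaces and the Rate of Exponential Separation

Throughout this subsection we assume (P0) and (P1). We first state the main theorems.

**Theorem 3.1** (Principal Floquet subspaces) *Condition (C) holds, and hence so do parts (1)–(3) of Theorem 2.1. If (P2) holds and $(\operatorname{ess\,sup}_Dc_0)^+\in L_1(\Omega)$, then the conclusions of part (4) hold as well.*

**Theorem 3.2** (Temperedness) *Assume (P2), and put $M^\sharp(\omega)=\operatorname{ess\,sup}_{0\le t\le1}M(\theta_t\omega)$. If $\mathbb EM<\infty$ or $\mathbb E\sqrt{M^\sharp}<\infty$, then the projections $P(\omega)$ are tempered.*

These two theorems contain Theorems 3.1, 3.2(i)–(v) and 3.3 of [21]. Recall that $\sigma_p(m)$ is the infimum of $\tilde\sigma$ over all $c_0$ satisfying (P1) and $\|M\|_{L_p(\Omega)}\le m$.

**Theorem 3.3** (Rate of separation) *Assume (P2), and let $1\le p<\infty$. Then*
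$$\liminf_{m\to\infty}\frac{\ln\sigma_p(m)}{\sqrt m}\ge-\|d^{-2}\|_{L_p(\Omega)}^{-1/2}.$$

The proofs rest on three propositions. In them $\omega$ is fixed, (3.1) holds for $0\le t\le1$, and the constants in the statements depend only on $D$ and $\Lambda$.

We need two standard properties of Lipschitz domains. First, $\delta^{-1/2}\in L_1(D)$. Second, there are $x_0\in D$ and $\kappa\in(0,1)$ such that every $x\in D$ is joined to $x_0$ by a unit speed curve $\xi$ with $\xi(0)=x$ and
$$\delta(\xi(s))\ge\kappa\,(s+\delta(x)). \tag{3.9}$$
In particular, any two points of $K_r$ are joined in $K_{\kappa r}$ by a curve of bounded length. Put $r_0=\min\{1,\delta(x_0)/3\}$.

**Proposition 3.1** (Boundary estimate) *There are $C,q>0$ such that for $0<r\le r_0$, $0<\tau\le r^2/9$ and $f\in X$,*
$$U^0(\tau,0)f\le A(r,\tau)\,\|f\|\,U^0(\tau,0)1_{K_r},\qquad A(r,\tau)=C\tau^{-q}e^{Cr^2/\tau}.$$
*The same holds for the adjoint.*

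*Proof* Let $h(t)=U^0(t,0)1_{K_r}$. We first show that, for some $\alpha>0$,
$$h(t,x)\ge c\,e^{-Cr^2/\tau}\delta(x)^\alpha,\qquad\tau/2\le t\le\tau. \tag{3.10}$$
Follow the curve (3.9) from $x$ until it first meets $K_{2r}$, at a length $l\le2r/\kappa$. Starting from $s_0=0$, and stopping when $s_j=l$, put
$$\varrho=\frac{\kappa\tau}{16r},\qquad\varrho_j=\min\Big\{\varrho,\frac\kappa2(s_j+\delta(x))\Big\},\qquad s_{j+1}=\min\{s_j+\varrho_j,l\}.$$
Then $B(\xi(s_j),2\varrho_j)\subset D$ and $\sum\varrho_j^2\le\varrho(l+\varrho)\le\tau/4$.

At most $1+Cr^2/\tau$ steps have $\varrho_j=\varrho$. Each other step, except possibly the last, multiplies $s_j+\delta(x)$ by $1+\kappa/2$. So there are at most $C+C\ln^+(1/\delta(x))$ of those. Apply (3.4) with radius $\varrho_j$ at each step, going backward from time $t$. We arrive in $K_{2r}$ at a time in $[\tau/4,\tau]$, where $h\ge1/C_H$ by (3.6). This proves (3.10).

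Now let $\|f\|=1$ and $A>0$, and put
$$z(t)=e^{-\gamma t}\big(U^0(t,0)f-A(t-\tau/2)h(t)\big)^+,\qquad Y=\|z\|^2.$$
Then $Y(\tau/2)\le1$. Test the equation with $z$ and use (3.2) and (3.10). With $A_1=Ae^{-Cr^2/\tau}$, we obtain on $[\tau/2,\tau]$
$$Y'\le-cE,\qquad E:=\|z\|_{H^1}^2+A_1\int_D\delta^\alpha z.$$

Let $\mu=1/(1+2\alpha)$. Since $\delta^{-1/2}\in L_1$, Hölder's inequality gives $(\int z^\mu)^{1/\mu}\le C\int\delta^\alpha z$. Interpolating between $\mu$ and a Sobolev exponent larger than $2$, we find $\vartheta\in(0,1)$ such that
$$\|z\|\le C\|z\|_{H^1}^{\vartheta}\Big(\int_D\delta^\alpha z\Big)^{1-\vartheta}\le CA_1^{\vartheta-1}E^{1-\vartheta/2}.$$
Thus $Y'\le-cA_1^{2\beta}Y^{1-\beta}$, where $\beta=(1-\vartheta)/(2-\vartheta)$. As long as $Y>0$, the function $Y^\beta$ decreases at rate at least $c\beta A_1^{2\beta}$. Hence $Y(\tau)=0$ for $A_1=C\tau^{-1/(2\beta)}$ with $C$ large, which is the assertion. $\square$

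For compact $K\subset D$ and $0<\eta<1/2$, let $H_\tau=H_\tau(K,\eta)$ be the least constant such that
$$\max_Ku(\eta\tau,\cdot)\le H_\tau\min_Ku((1-\eta)\tau,\cdot)$$
for all $u=U^0(\cdot,0)f$ with $f\ge0$.

**Proposition 3.2** (Sharp Harnack constant) *If $\tau^{-1}\int_0^\tau\|a(\theta_t\omega,\cdot)-g\|_{L_1}\,dt\to0$ as $\tau\to0$, then*
$$\limsup_{\tau\to0}\tau\ln H_\tau\le\frac{d(g)^2}{4(1-2\eta)}.$$

*Proof* Suppose that the upper limit exceeds some $b>0$. Then there are $\tau_n\to0$, positive solutions $u_n$, and points $y_n\to y_*$, $x_n\to x_*$ of $K$ such that $\phi_n(s,x)=\tau_n\ln u_n(\tau_ns,x)$ satisfies
$$\phi_n(\eta,y_n)=0,\qquad\phi_n(1-\eta,x_n)\le-b.$$
By (3.5), the $\phi_n$ are locally uniformly bounded in $(\eta,1-\eta)\times D$. For $x$ near $y_*$ and near $x_*$, respectively, (3.5) also gives
$$\phi_n(s,x)\ge-\frac{C|x-y_n|^2}{s-\eta}-o(1),\qquad\phi_n(s,x)\le-b+\frac{C|x-x_n|^2}{1-\eta-s}+o(1). \tag{3.11}$$

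With a subscript $n$ marking coefficients evaluated at time $\tau_ns$, we have, in distributions,
$$\partial_s\phi_n=a_n\nabla\phi_n\cdot\nabla\phi_n+\tau_n\operatorname{div}(a_n\nabla\phi_n+\tau_n\mathbf a_n)+\tau_n(\mathbf a_n+\mathbf b_n)\cdot\nabla\phi_n.$$
Testing with the square of a cutoff function shows that $\nabla\phi_n$ is locally bounded in $L_2$. Along a subsequence, $\phi_n$ and $\nabla\phi_n$ converge weakly, locally, to $\phi$ and $\nabla\phi$.

By hypothesis, $a_n\to g$ boundedly in measure. Also
$$a_n\nabla\phi_n\cdot\nabla\phi_n\ge2a_n\nabla\phi\cdot\nabla\phi_n-a_n\nabla\phi\cdot\nabla\phi.$$
Hence $\partial_s\phi\ge|\nabla\phi|_g^2$ in distributions.

Mollify $\phi$ in $s$, keeping the notation. By convexity the inequality persists. Its left side is now locally bounded, so $\phi$ is locally Lipschitz. It is defined on $[s',s'+S]\times D$, where $S$ can be taken arbitrarily close to $1-2\eta$. By (3.11), $\phi(s,y_*)\ge0$ and $\phi(s,x_*)\le-b$ there.

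Take $\lambda>0$ with $\lambda^2S<b$, and put $\Psi=\phi+\lambda^2(s-s')$. Then $\partial_s\Psi\ge2\lambda|\nabla\Psi|_g$. Let $\zeta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,\lambda^2S-b]$ and to $1$ on $[0,\infty)$. Define
$$\psi(x)=2\lambda\int_{s'}^{s'+S}\zeta(\Psi(s,x))\,ds.$$
Then $|\nabla\psi|_g\le\int\partial_s[\zeta(\Psi)]\,ds\le1$ a.e., while $\psi(y_*)-\psi(x_*)=2\lambda S$. So $2\lambda S\le d(g)$. Letting $\lambda^2S\to b$ and then $S\to1-2\eta$ gives $4b(1-2\eta)\le d(g)^2$. $\square$

**Proposition 3.3** (Focusing) *Put $K_*=K_{2r_0}$. For $0<\tau\le1$ and $f\ge0$,*
$$\mathcal D_\tau^0\le C/\tau,\qquad U^0(\tau,0)f\ge e^{-C/\tau}\|U^0(\tau,0)f\|\,1_{K_*}. \tag{3.12}$$
*The same holds for the adjoint. Under the hypothesis of Proposition 3.2, $\limsup_{\tau\to0}\tau\mathcal D_\tau^0\le d(g)^2/2$.*

*Proof* Let $K=K_r$, $r\le r_0$ and $\tau\le r^2/9$. Write $U^0(\tau,0)=T_3T_2T_1$, cutting the interval at $\eta\tau$ and $(1-\eta)\tau$. Put $e=T_31_K$, $e^*=T_1^*1_K$ and $A=A(r,\eta\tau)$.

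Proposition 3.1 for $T_1^*$ gives $\|T_1f\|\le A\langle f,e^*\rangle$ for $f\ge0$. The definition of $H_\tau$ gives $T_2T_1f\ge(|D|H_\tau)^{-1}\langle f,e^*\rangle1_K$. Using Proposition 3.1 for $T_3$, we obtain
$$(|D|H_\tau)^{-1}\,e\otimes e^*\le U^0(\tau,0)\le CA^2\,e\otimes e^*. \tag{3.13}$$
Therefore $\mathcal D^0_\tau\le2\ln(CA^2H_\tau)$. Proposition 3.2 yields
$$\limsup_{\tau\to0}\tau\mathcal D_\tau^0\le\frac{Cr^2}\eta+\frac{d(g)^2}{2(1-2\eta)}.$$
Let $r\to0$ and then $\eta\to0$ to get the last assertion.

For (3.12), take $r=r_0$ and $\eta=1/4$. Then $H_\tau\le e^{C/\tau}$ by (3.5). Also $\|e\|\le C$, and $e\ge1/C_H$ on $K_*$ by (3.6). So (3.13) gives (3.12) for $\tau\le r_0^2/9$. For larger $\tau$, use the last subinterval of that length. $\square$

*Proof of Theorem 3.1* Condition (C) follows from (3.7) and (3.12), applied with $\Lambda$ depending on $\omega$. Under the additional assumptions, (3.3) shows that $\gamma+\int_0^1(\operatorname{ess\,sup}_Dc_0(\theta_t\omega,\cdot))^+dt$ is the majorant required in Theorem 2.1(4). $\square$

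*Proof of Theorem 3.2* By (3.3), (3.12) and invariance,
$$w(\omega)\ge\exp\Big(-\frac C\tau-\int_{-\tau}^0M(\theta_s\omega)\,ds\Big)1_{K_*}.$$
The same bound holds for $w^*(\omega)$, with the integral over $[0,\tau]$. Hence
$$0\le\ln\|P(\theta_t\omega)\|\le\frac C\tau+\int_{t-\tau}^{t+\tau}M(\theta_s\omega)\,ds,\qquad0<\tau\le1.$$
If $\mathbb EM<\infty$, take $\tau=1$. The right side is $o(|t|)$ by the ergodic theorem.

If $\mathbb E\sqrt{M^\sharp}<\infty$, the Borel–Cantelli lemma gives $M^\sharp(\theta_n\omega)=o(n^2)$ as $|n|\to\infty$. With $\tau=1/(\epsilon|t|)$, the right side is at most $C\epsilon|t|+o(|t|)$, and $\epsilon>0$ is arbitrary. $\square$

*Proof of Theorem 3.3* Apply Lebesgue's differentiation theorem in $L_1(D)$ along each orbit, and then Fubini's theorem. This shows that the hypothesis of Proposition 3.2 holds with $g=a(\omega,\cdot)$ for a.e. $\omega$. Thus
$$\tau\mathcal D_\tau^0\le C,\qquad\limsup_{\tau\to0}\tau\mathcal D_\tau^0(\omega)\le d(\omega)^2/2\quad\text{a.e.} \tag{3.14}$$

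Fix $\epsilon>0$. Partition $\Omega$, up to a null set, into finitely many sets $A_j$ of positive measure on which $d\le d_j\le(1+\epsilon)d$, with constants $d_j$. Put
$$q_j(\omega)=\frac1h\int_0^h1_{A_j}(\theta_t\omega)\,dt. \tag{3.15}$$
These functions are $1/h$-Lipschitz along orbits and tend to $1_{A_j}$ a.e. as $h\to0$. The sets $\{q_j>1/2\}$ are disjoint.

Fix $h$ so small that the sets $A_j'=A_j\cap\{q_j>2/3\}$ satisfy $\mathbb P(A_j')\ge\mathbb P(A_j)/(1+\epsilon)$. Then
$$\Theta:=\Big(\sum_j\mathbb P(A_j')\,d_j^{-2p}\Big)^{1/p}\ge(1+\epsilon)^{-3}\|d^{-2}\|_{L_p}.$$
Let $\|M\|_{L_p}\le m$, and put
$$L=\sqrt{m/\Theta},\qquad\tau_j=\frac{d_j^2}{2L},\qquad m_j=\mathbb E\Big[\frac1{\tau_j}\int_0^{\tau_j}M\circ\theta_t\,dt\ \Big|\ A_j'\Big].$$
For large $m$ we have $\tau_j<h/6$, so $\theta_tA_j'\subset\{q_j>1/2\}$ for $0\le t\le\tau_j$. Jensen's inequality gives
$$\sum_j\mathbb P(A_j')\,m_j^p\le\sum_j\int_{\{q_j>1/2\}}M^p\,d\mathbb P\le m^p=\sum_j\mathbb P(A_j')\,(L/d_j)^{2p}.$$
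Hence $m_j\le L^2/d_j^2$ for some $j$, that is, $\tau_jm_j\le L/2$.

By (3.14) and Fatou's lemma, $\frac12\mathbb E[\mathcal D^0_{\tau_j}\mid A_j']\le L/2+o(L)$, with an error independent of $c_0$. Theorem 2.1(3), (3.7) and Jensen's inequality now give
$$\tilde\sigma\ge\frac2{\tau_j}\,\mathbb P(A_j')\,e^{-L-o(L)}.$$
Let $m\to\infty$ and then $\epsilon\to0$. $\square$

## 4 Optimality of the Rate and of the Assumptions

In this section we show that the three theorems of Section 3 are sharp. We introduce one more assumption.

**(P3)** (Separable range) *The set $\{a(\omega,\cdot):\omega\in\Omega\}$ is separable in the $L_\infty(D)$ norm.*

It holds if each $a(\omega,\cdot)$ is continuous on $\bar D$, and also if $a$ is measurable and independent of $\omega$. It requires no regularity in time.

**Theorem 4.1** (Optimal rate) *Assume (P0)–(P2), and let $1\le p<\infty$. Let $g(\omega,x)$ be a measurable symmetric matrix field with separable range and $a\le g\le\Lambda I$. Then*
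$$\limsup_{m\to\infty}\frac{\ln\sigma_p(m)}{\sqrt m}\le-\|d(g)^{-2}\|_{L_p(\Omega)}^{-1/2},$$
*even if only bounded $c_0$ are admitted. The choice $g=\Lambda I$ is always allowed. Under (P3), the choice $g=a$ and Theorem 3.3 give (1.3).*

**Theorem 4.2** (Optimal moment) *Assume (P0), and consider $u_t=\Delta u+c_0u$ with Dirichlet or Neumann conditions. Let $Z\ge0$ be a finite random variable with $\mathbb E\sqrt Z=\infty$. There are an ergodic flow and $c_0\le0$ satisfying (P1) such that $M^\sharp$ is stochastically dominated by $Z$ and the projections are not tempered.*

**Theorem 4.3** (Necessity of focusing) *Let $D$ be any bounded domain, with Dirichlet heat semigroup $S_t$. For the Dirichlet problem $u_t=\Delta u+c_0u$, the following are equivalent.*

(i) *$\operatorname{diam}S_{t_0}<\infty$ for some $t_0>0$.*

(ii) *Parts (1)–(3) of Theorem 2.1 hold for every ergodic flow and every $c_0$ satisfying (P1).*

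(iii) *For every ergodic flow and every $c_0\le0$ satisfying (P1), there is a measurable invariant family of lines spanned by positive vectors.*

We prepare the proof of Theorem 4.1 with two propositions, under the hypotheses of that theorem. Fix $\epsilon>0$.

**Proposition 4.1** (Moving wells) *There are $r\in(0,1)$ and measurable maps $x_1,x_2:\Omega\to K_{3r}$, $\psi:\Omega\times D\to[0,1]$ and $\mu:\Omega\to\mathbb R$, with $\mu$ bounded, such that:*

(a) *$\psi=0$ on $B_1:=B(x_1,r)$ and $\psi=1$ on $B_2:=B(x_2,r)$;*

(b) *$x_i(\theta_t\omega)$ and $\psi(\theta_t\omega,x)$ are Lipschitz in $t$ and in $(t,x)$, respectively, uniformly in $\omega$;*

(c) *$a\nabla\psi\cdot\nabla\psi\le\mu-2\epsilon$ and $\|\mu\|_{L_p}\le\|d(g)^{-2}\|_{L_p}+5\epsilon$.*

*Proof* Call $(x_1,x_2,\psi)$ a *configuration* if $x_1,x_2\in D$ and $\psi:D\to[0,1]$ is Lipschitz, equal to $0$ near $x_1$ and to $1$ near $x_2$. If $N=1$ we also require $x_1<x_2$. Its *cost* for a field $g$ is $\operatorname{ess\,sup}|\nabla\psi|_g^2$.

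Truncating and rescaling a nearly extremal function in (3.8), we find for each field $g$ a configuration of cost less than $d(g)^{-2}+\epsilon$. This inequality is open in $g\in L_\infty$. By separability, countably many configurations $\mathcal Z_1,\mathcal Z_2,\dots$ serve all $\omega$.

Let $A_j$ be the set on which $\mathcal Z_j$ is the first to serve, and merge a sufficiently distant tail of these sets into $A_1$. We obtain a finite partition for which the cost has $L_p$ norm less than $\|d(g)^{-2}\|_{L_p}+2\epsilon$.

Any two configurations are joined by a Lipschitz path of configurations. Indeed, for fixed $(x_1,x_2)$ we may interpolate linearly between $\psi$ and
$$\min\big\{1,\ (3|x-x_1|/|x_2-x_1|-1)^+\big\}.$$
Using this last function, we may move $(x_1,x_2)$ along a polygonal path, since the set of allowed pairs is open and connected.

Choose such paths $\Gamma_j$ on $[0,1]$, equal to $\mathcal Z_1$ on $[0,1/2]$ and to $\mathcal Z_j$ on $[2/3,1]$. One radius $r$ and one gradient bound serve all of them. With $q_j$ from (3.15), assign to $\omega$ the configuration $\Gamma_j(q_j(\omega))$ if $q_j(\omega)>1/2$, and $\mathcal Z_1$ if there is no such $j$. Then (a) and (b) hold.

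This configuration equals $\mathcal Z_j$ on $A_j$, outside a set whose measure tends to zero with $h$. For small $h$, the cost plus $2\epsilon$ is the required $\mu$. $\square$

Put $\psi_1=\psi$, $\psi_2=1-\psi$ and $\psi_0=\min\{\psi_1,\psi_2\}$. Random objects are evaluated at $\theta_t\omega$, for the time $t$ at which they are used. Below, $L$ is a large parameter, and constants do not depend on $L$, $\omega$ or the initial time.

Let $W$ be $B_1$, $B_2$ or $B_1\cup B_2$, and suppose that $|c_0+L^2\mu1_{D\setminus W}|\le C$. Let $\phi(t,x)$ be Lipschitz and vanish on $W$, with
$$|\phi_t|\le CL,\qquad a\nabla\phi\cdot\nabla\phi\le L^2(\mu-\epsilon).$$
For a solution $u$ and $v=e^\phi u$, testing with $e^{2\phi}u$ gives
$$\tfrac12\tfrac d{dt}\|v\|^2=-B(t;v,v)+\int_D\big(a\nabla\phi\cdot\nabla\phi-(\mathbf a+\mathbf b)\cdot\nabla\phi+\phi_t+c_0\big)v^2.$$
Therefore, for large $L$,
$$\tfrac d{dt}\|v\|^2+\epsilon L^2\|1_{D\setminus W}v\|^2\le C\|v\|^2. \tag{4.1}$$
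The same holds, with time reversed, for the adjoint problem.

**Proposition 4.2** (One balanced well) *For large $L$ and $i=1,2$ there is a measurable $\kappa_i:\Omega\to[-C,C]$ with the following properties. Let $V_i(t,s)$ be the evolution operators for the coefficient $c_i=-L^2\mu1_{D\setminus B_i}-\kappa_i$.*

(i) *The adjoint problem has an entire positive solution $v_i$ with $\|e^{L\psi_i}v_i\|\le C$ and $\langle v_i,1_{B_i}\rangle\ge1/C$ at all times.*

(ii) *For every $\eta>0$ there are $n\in\mathbb N$ and $L_0$ such that, for $L\ge L_0$, $s\in\mathbb R$ and $f\in X$,*
$$\|V_i(s+n,s)f\|\le C|\langle f,v_i(s)\rangle|+\eta\|f\|,$$
*where $C$ does not depend on $\eta$.*

*Proof* Let $T$ be the evolution operator over $[s,s+1]$ for the coefficient $-L^2\mu1_{D\setminus B_i}$. For $0<\beta\le r/2$, let $\chi_\beta$ be the indicator of $B(x_i,r-\beta)$. We claim that $T$, and likewise $T^*$, satisfies for $L\ge L(\beta)$
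$$\|e^{L\psi_i}Tf\|+\|Tf\|_{L_\infty(B(x_i,2r))}\le C\|f\|, \tag{4.2}$$
$$Tf\ge c_\beta\langle f,\chi_\beta\rangle\chi_\beta\qquad(f\ge0), \tag{4.3}$$
$$\|(1-\chi_\beta)Tf\|\le C\sqrt\beta\,\|f\|, \tag{4.4}$$
$$\|Tf\|\le C\sqrt\beta\,\|f\|+C\langle|f|,\chi_\beta\rangle. \tag{4.5}$$
Here and below $c_\beta$ denotes positive constants depending on $\beta$.

The first term of (4.2) is bounded by (4.1) with $\phi=(t-s)L\psi_i$. For the second, use $|Tf|\le U^0(s+1,s)|f|$. By (3.4), the right side is bounded on $K_r$ by a multiple of its $L_2$ norm at a slightly later time.

For (4.3), pass to coordinates moving with $x_i$. Inside the well the equation then has bounded coefficients and no zero order term. Let $u$ be the solution with $u(s)=f$, and let $3\sqrt{t'}=\beta/2$. By (3.6) for the adjoint, $\langle u(s+t'),\chi_{\beta/2}\rangle\ge c\langle f,\chi_\beta\rangle$. So $u(s+t')\ge c\langle f,\chi_\beta\rangle$ at some point of $B(x_i,r-\beta/2)$. Now apply (3.5) inside the well.

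For (4.4), use (4.1) with $\phi=(t-s)\sqrt L\operatorname{dist}(x,B_i)$. It bounds the part outside $B(x_i,r+\beta)$ by $Ce^{-\beta\sqrt L}\|f\|$. The remaining annulus has measure at most $C\beta$, and (4.2) applies there.

Finally, (4.5) follows by duality from (4.2) and (4.4) for the adjoint operator, after writing $f=(1-\chi_\beta)f+\chi_\beta f$.

(i) For $f\ge0$ put $I(f)=\langle f,\chi_{r/2}\rangle$ and $R(f)=\|f\|/I(f)$. By (4.3),
$$I(T^*f)\ge cI(f),\qquad I(T^*f)\ge c_\beta\langle f,\chi_\beta\rangle.$$
With one small fixed $\beta$, (4.5) thus gives $R(T^*f)\le\frac12R(f)+C$. Iterate from $f=1$ and use Theorem 2.1(1). The dual principal vector of this problem then satisfies $I(w^*)\ge1/C$. Consequently
$$\kappa_i(\theta_s\omega):=\ln\|T^*w^*(\theta_{s+1}\omega)\|$$
is bounded above and below.

Let $u^*$ be an entire positive adjoint solution, and put $\pi(t)=\ln\|u^*(t)\|$. Then $\kappa_i(\theta_t\omega)=\pi(t)-\pi(t+1)$. Together with the upper bound on the evolution operators, this gives $|\pi(t)-\pi(t')|\le C$ for $|t-t'|\le1$. Hence
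$$v_i(t)=u^*(t)\exp\Big(-\int_t^{t+1}\pi\Big)$$
solves the adjoint problem for $c_i$, and its norm lies in $[1/C,C]$. From (4.2)–(4.4) we obtain
$$\|e^{L\psi_i}v_i\|\le C,\qquad c_\beta\chi_\beta\le\chi_\beta v_i\le C,\qquad\|(1-\chi_\beta)v_i\|\le C\sqrt\beta. \tag{4.6}$$

(ii) The operator $V=V_i(s+1,s)$ differs from $T$ by a factor in $[1/C,C]$, so it also satisfies (4.2)–(4.5). Let $\|f\|=1$ and $f_k=V_i(s+k,s)f$. The number $y=\langle f_k,v_i\rangle$ does not depend on $k$, and $Q_k=\langle|f_k|,v_i\rangle\le C$ is nonincreasing. By (4.5) and (4.6), with one small fixed $\beta$,
$$\|f_{k+1}\|\le\tfrac12\|f_k\|+CQ_k. \tag{4.7}$$
In particular $\|f_k\|\le C$.

Now let $\beta$ be arbitrary. The identity $|Vf|=V|f|-2\min\{Vf^+,Vf^-\}$, together with (4.3) and (4.6), gives for some $c_\beta\in(0,1)$
$$Q_{k+1}\le Q_k-2c_\beta\min_\pm\langle f_k^\pm,\chi_\beta v_i\rangle\le Q_k-c_\beta\big(Q_k-|y|-C\sqrt\beta\big).$$
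So $Q_k\le|y|+C\sqrt\beta+C(1-c_\beta)^k$. By (4.7), $\|f_{2k}\|\le C2^{-k}+CQ_k$. Choose first $\beta$ and then $k$. $\square$

*Proof of Theorem 4.1* Let $D_1=\{\psi\le1/2\}$ and $D_2=D\setminus D_1$, and define $c_0=c_i$ on $D_i$. This coefficient is bounded, and $M\le L^2\mu+C$. We show that
$$\tilde\sigma\le CL^2e^{-L}. \tag{4.8}$$
For a solution $u$ put
$$y_i=\langle u,v_i\rangle,\qquad Y=|y_1|+|y_2|,\qquad J=\|e^{L\psi_0}u\|.$$

First we bound $J$ in terms of $Y$. Let $f=u(s)$ and $f_i=1_{D_i}f$. We have
$$|c_0-c_1|\le C1_{D\setminus B_1}+CL^21_{B_2},\qquad\|e^{L\psi_1}f_1\|\le e^{L/2}\|f\|.$$
Apply (4.1) to $V_1(\cdot,s)f_1$ with $\phi=0$ and with $\phi=L\psi_1$. Duhamel's formula gives
$$\|(U-V_1)(s+n,s)f_1\|\le C_n\big(L^{-1}+L^2e^{-L/2}\big)\|f\|.$$
Also $|\langle f_2,v_1(s)\rangle|\le Ce^{-L/2}\|f\|$. The same estimates hold with the indices interchanged. By Proposition 4.2(ii), for large $L$,
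$$\|u(s+n)\|\le CY(s)+3\eta\|u(s)\|.$$
Next, (4.1) with $\phi=(t-s-n)L\psi_0$ gives $J(s+n+1)\le C\|u(s+n)\|$. Fixing $\eta$ small and putting $t_1=n+1$, we obtain
$$J(s+t_1)\le C_1Y(s)+\tfrac14J(s). \tag{4.9}$$

Second, $y_i'=\langle(c_0-c_i)u,v_i\rangle$, and $\psi_0+\psi_i=1$ wherever $c_0\ne c_i$. Thus $|y_i'|\le CL^2e^{-L}J$. By (4.1) with $\phi=L\psi_0$,
$$|Y(s+t_1)-Y(s)|\le\vartheta J(s),\qquad\vartheta:=CL^2e^{-L}. \tag{4.10}$$

Let $u(0)$ be a nonzero element of the plane spanned by $1_{B_1}$ and $1_{B_2}$. By Proposition 4.2(i), $\langle1_{B_i},v_i\rangle\ge1/C$ and $\langle1_{B_j},v_i\rangle\le Ce^{-L}$ for $j\ne i$. So $J(0)\le KY(0)$ for some constant $K\ge4C_1$.

Take $L$ so large that $K\vartheta\le1/2$. By (4.9), (4.10) and induction,
$$J(kt_1)\le KY(kt_1),\qquad(1-K\vartheta)^k\le\frac{Y(kt_1)}{Y(0)}\le(1+K\vartheta)^k.$$
Since $Y\le C\|u\|\le CJ$, the quantities $\|u\|$ and $Y$ are comparable at these times.

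The plane contains a nonzero vector of $F(\omega)$. It also contains a positive vector, whose solution has norm asymptotic to a positive multiple of $\rho_t$. Theorem 2.1(2) therefore gives
$$\tilde\sigma\le\frac1{t_1}\ln\frac{1+K\vartheta}{1-K\vartheta},$$
which proves (4.8).

For large $m$, choose $L$ by $m=L^2\|\mu\|_{L_p}+C$. The theorem follows from Proposition 4.1(c) on letting $\epsilon\to0$. $\square$

*Proof of Theorem 4.2* Fix a constant configuration with both balls in $K_*$, and a constant $\mu>\|\nabla\psi\|_\infty^2$. Take the suspension, with height $4$, of the shift on independent copies $(Z_n)_{n\in\mathbb Z}$ of $Z$. On the four unit intervals of the $n$th block let $c_0$ be, in order,
$$0,\qquad-Z_n1_{D\setminus B_1},\qquad-Z_n1_{D\setminus B_2},\qquad0.$$
A unit time interval meets the active part of at most one block, and which block it meets depends only on the phase. This gives the domination of $M^\sharp$.

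Put $L_n=\sqrt{Z_n/\mu}$. At the end of the first interval of the block, $w\ge c1_{K_*}$ by (3.12). If $L_n$ is large, (4.2) and (4.3) then give $\|e^{L_n\psi_1}w\|\le C$ at the midpoint of the block. Arguing backward, we get $\|e^{L_n\psi_2}w^*\|\le C$ there.

Hence $\langle w,w^*\rangle\le Ce^{-L_n}$, that is, $\ln\|P\|\ge L_n-C$ at the midpoint. Since $\mathbb EL_n=\infty$, the second Borel–Cantelli lemma gives $\limsup L_n/n=\infty$ almost surely. $\square$

*Proof of Theorem 4.3* By (3.7) and Theorem 2.1, (i) implies (ii). Clearly (ii) implies (iii). Suppose now that (i) fails.

Let $\nu_1<\nu_2$ be the first two Dirichlet eigenvalues of $-\Delta$, and let $\varphi$ be the positive unit eigenfunction. For positive $f$ put $G(f)=\langle f,\varphi\rangle/\|f\|$. Then $G(f)>0$, and $G(S_tf)$ is nondecreasing in $t$.

We claim that for all $t_0,R>0$ there are a positive unit vector $g$ and a ball $E\Subset D$ on which $S_{t_0}g>R\varphi$. Otherwise $|S_{t_0}g|\le R\|g\|\varphi$ for all $g$, and by duality $\|S_{t_0}f\|\le R\langle f,\varphi\rangle$ for $f\ge0$. Then
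$$\big|S_{2t_0+t}f-e^{-\nu_1(2t_0+t)}\langle f,\varphi\rangle\varphi\big|\le R^2e^{-\nu_2t}\langle f,\varphi\rangle\varphi,$$
which gives (i) for large $t$. This proves the claim. For positive $f$ supported in $E$ we have $\|S_{t_0}f\|\ge R\langle f,\varphi\rangle$, and so $G(S_{t_0}f)\le1/R$.

Given $t_0>0$ and $\eta\in(0,1]$, choose $E$ for $R=2/\eta$, and put
$$W_m=e^{(\Delta-m1_{D\setminus E})/2}S_{1/2}.$$
By monotone convergence of forms [23], the first factor tends strongly, as $m\to\infty$, to the Dirichlet heat operator of $E$ at time $1/2$, extended by zero. Since $S_{1/2}$ is compact, $W_m$ converges in norm to an operator $W_\infty$.

The compact operator $S_{t_0}W_\infty$ does not vanish on the weakly compact set $\{f\ge0:\|f\|\le1,\ \langle f,\varphi\rangle\ge\eta\}$. Its values there are thus bounded away from zero. It follows that, for all large $m$ and positive $f$,
$$G(f)\ge\eta\quad\Longrightarrow\quad G(S_{t_0}W_mf)<\eta. \tag{4.11}$$

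Put $m_{-1}=0$. For $k=0,1,\dots$, let $\Gamma_k=\exp(2^km_{k-1})$. Choose $E_k$ and $m_k\ge m_{k-1}$ so that (4.11) holds with $t_0=2^k$ and $\eta=1/((k+1)\Gamma_k)$. Call the resulting unit time evolution a *block of type $k$*. A product $\Pi$ of $j<2^k$ blocks of lower types satisfies $\Gamma_k^{-1}S_j\le\Pi\le S_j$, and therefore
$$\Gamma_k^{-1}G(f)\le G(\Pi f)\le\Gamma_kG(S_{2^k}f). \tag{4.12}$$

Take the unit suspension of $z\mapsto z+1$ on the dyadic integers, with Haar measure and with $\mathbb Z$ removed. Over $z$ use the block whose type is the dyadic valuation of $z$. Then (P1) holds and $c_0\le0$. Among $2^k$ consecutive blocks exactly one has type at least $k$, and with probability $1/2$ its type is $k$.

Suppose that $w$ spans a family as in (iii). By Fubini's theorem and invariance, it defines a measurable family $w(z)$ on the base. On the event just described, (4.11) and (4.12) show that $G(w(z))$ and $G(w(z+2^k))$ cannot both be at least $1/(k+1)$. By stationarity,
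$$\mathbb P\{G(w)<1/(k+1)\}\ge1/4\qquad\text{for all }k.$$
This contradicts $G(w)>0$. $\square$

We end with two examples.

*Example 4.1* (Assumption (P3) cannot be omitted from (1.3)) Let $D=(0,1)$ and $\Omega=\mathbb R/\mathbb Z$, and consider $u_t=(au_x)_x+c_0u$. Put $a(t,x)=4$ if
$$|x-i2^{-k}-j2^{4k}t|<2^{-3k}$$
for some integers $k\ge k_0$, $i$ and $|j|\le2^{k+1}$. Put $a=1$ elsewhere. At each time, $\{a=4\}$ has measure at most $C2^{-k_0}$. So $d=\int_0^1a^{-1/2}dx\ge3/4$ for large $k_0$.

Let $\tau=2^{-5k}$ and $\eta\le1/8$, and let $x,y$ lie in a compact set $K\subset D$. For any initial phase, one of the strips of order $k$ has a center line $\xi(t)$ that passes within $2^{1-k}$ of $y$ at time $2\eta\tau$ and of $x$ at time $(1-2\eta)\tau$, with $|\dot\xi|\le1/((1-4\eta)\tau)$.

Take a smooth $\chi$ supported in $(-2^{-3k},2^{-3k})$ with $\|\chi\|=1$ and $\|\chi'\|\le C2^{3k}$, and translate it along $\xi$. For a positive solution with $c_0=0$, and $q=(\ln u)_x$,
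$$\frac d{dt}\int\chi^2\ln u=\int\big(4\chi^2q^2+\chi q\,(\dot\xi\chi-8\chi')\big)\ge-\frac{\dot\xi^2}{16}-4\|\chi'\|^2.$$
Integrate this over $[2\eta\tau,(1-2\eta)\tau]$ and use (3.5) at both ends. As $k\to\infty$ we get
$$\tau\ln H_\tau\le\frac1{16(1-4\eta)}+o(1).$$
By (3.13), $\tau\mathcal D_\tau^0\le1/8+o(1)$, uniformly in $\omega$.

For $m=1/(16\tau^2)$, Theorem 2.1(3), (3.7) and Jensen's inequality give $\ln\sigma_p(m)\ge-(\frac12+o(1))\sqrt m$. The right side of (1.3) is at most $-3/4$, so (1.3) fails. We do not determine the exact asymptotics of $\sigma_p$ in the absence of (P3).

*Example 4.2* (Assumption (P0) cannot be omitted from Theorem 3.1) In the open unit square take small discs $R_k$, $k\ge1$, with disjoint closures, converging to a corner. Remove each circle $\partial R_k$ except for an open arc of length $\epsilon_k$, and call the resulting domain $D$.

The numbers $\nu_1$ and $\|\varphi\|_\infty$ are bounded independently of the $\epsilon_k$. Let $(\nu(R_k),\varphi_k)$ be the normalized principal Dirichlet eigenpair of $R_k$. We take the discs so small that $\nu(R_k)\ge\nu_1+1$. Green's formula on $R_k$ gives $\langle\varphi_k,\varphi\rangle\le C_k\epsilon_k$, with $C_k$ independent of the arcs. On the other hand, $\|S_t\varphi_k\|\ge e^{-t\nu(R_k)}$.

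Choose $\epsilon_k$ so that $C_k\epsilon_k\le e^{-k\nu(R_k)}$. Then $G(S_t\varphi_k)\to0$ as $k\to\infty$, for every $t$. Since $G(S_tf)\ge e^{-\operatorname{diam}S_t}$ for positive $f$, condition (i) of Theorem 4.3 fails. Hence on this domain there is a random coefficient $c_0\le0$ for which no family of generalized principal Floquet subspaces exists.
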